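\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Diffuse supernova and ultra-high-energy bounds on neutrino quantum decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive new limits on the decoherence model in which neutrinos are lost in flight at a rate $\Gamma=\gamma_0(E/\mathrm{GeV})^n$. The $2.6\sigma$ Super-Kamiokande indication of the diffuse supernova neutrino background gives, at 95\% CL, $\gamma_0<6.0\times10^{-44}$~GeV for $n=-2$ and $\gamma_0<1.7\times10^{-42}$~GeV for $n=-1$. These limits are about 500 and 1900 times stronger than the leading ones, from SN1987A. For $n=1$ and $n=2$, the event KM3-230213A improves the leading limits, from the IceCube diffuse flux, by factors of about 4 and 230. For $n=0$ our limit is independent of the best existing one, but weaker.
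\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

In the standard theory of oscillations a neutrino evolves unitarily between production and detection. This ceases to be true if it couples to an unobserved environment, such as the space-time fluctuations expected in quantum gravity~\cite{Hawking,Ellis}. The resulting decoherence has been searched for mainly through the damping of flavor oscillations~\cite{Lisi,DeRomeri,IC24,IC26}. Among the scenarios of Ref.~\cite{Stuttard} there is also one in which the neutrino disappears altogether, for instance after absorption by a virtual black hole. This neutrino-loss model is best tested with the longest baselines available.

Ternes, Pagliaroli and Villante~\cite{TPV} constrained a loss rate $\Gamma\propto E^n$ with the neutrinos from SN1987A, which traveled 50~kpc, and pointed to distant high-energy sources as the next step. Esteban, Gago, Gonzalez-Garcia and Zapata~\cite{EGGZ} then showed that the sources need not be identified, provided that their energy output is bounded. Combining the Waxman--Bahcall (WB) bound~\cite{WB} with IceCube starting events, they obtained the leading limits for $n\geq0$. For $n<0$ the SN1987A limits remain the strongest.

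Two observations allow one to go further. Super-Kamiokande (SK) has reported an indication of the diffuse supernova neutrino background (DSNB)~\cite{SK}, which has the energies of SN1987A but a cosmological baseline. KM3NeT has observed the ultra-high-energy (UHE) event KM3-230213A~\cite{KM3}, far above the energies used in Ref.~\cite{EGGZ}. Both have precedents as probes of new physics. The potential of the DSNB for neutrino decay was recognized in Refs.~\cite{Ando,Fogli}, forecasts for invisible decay were given in Ref.~\cite{MTT}, and the SK result has been applied to axions~\cite{Mori}. The KM3NeT event has been used to limit scattering on dark matter~\cite{DM,EI}, and the idea of bounding UHE attenuation with the WB budget is that of Ref.~\cite{EI}.

In this work we turn both observations into bounds on the neutrino-loss model. Our main result is the DSNB bound for $n<0$, which to our knowledge is the first obtained from DSNB data. The calculation is analytic. It combines inequalities for the propagation, valid for any source spectrum within a given energy budget, with published measurements and explicit models of the detector response.

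\section{The formalism}
\label{sec:formalism}

In the neutrino-loss model the dissipator is proportional to the density matrix~\cite{Stuttard,TPV},
\begin{equation}
\frac{\partial\rho}{\partial t}=-i[\mathcal H,\rho]-\Gamma\rho\,,\qquad
\Gamma=\gamma_0\left(\frac{E}{E_0}\right)^n ,
\label{eq:master}
\end{equation}
with $E_0=1$~GeV and $\hbar=c=1$. The solution is the standard one multiplied by $\exp(-\int\Gamma dt)$, so the loss factorizes from flavor conversion. We consider $n=-2,\dots,2$ and, like Refs.~\cite{TPV,EGGZ}, take the lost neutrinos to leave no signal.

A neutrino emitted at redshift $z$ and arriving with energy $E$ survives with probability $e^{-g(E)u_n(z)}$, where
\begin{equation}
g(E)=\frac{\Gamma(E)}{H_0}\,,\quad
u_n(z)=\int_0^z\frac{(1+z')^{n-1}}{h(z')}\,dz'\,.
\end{equation}
Here $h^2=0.315(1+z)^3+0.685$ and $H_0=67.4$~km\,s$^{-1}$Mpc$^{-1}=1.438\times10^{-42}$~GeV, so that $H_0^{-1}=4448$~Mpc. Let $q(E',z)$ be the number of neutrinos emitted per unit energy, time and comoving volume. For uniformly distributed sources the all-sky flux is~\cite{EGGZ}
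\begin{equation}
\Phi(E)=\frac1{H_0}\int_0^\infty\!\frac{dz}{h(z)}\,q\big((1+z)E,z\big)\,e^{-g(E)u_n(z)} .
\label{eq:flux}
\end{equation}

We describe the evolution of the sources by a function $F(z)$ with $F(0)=1$ and define
\begin{equation}
J_n(g)=\int_0^\infty\frac{F(z)\,e^{-g\,u_n(z)}}{h(z)(1+z)^2}\,dz\,.
\label{eq:J}
\end{equation}
This integral controls both of our analyses. Suppose first that the total power is bounded, $\int E'q\,dE'\leq QF(z)$, and that $n\leq0$. For $E\leq E_*$ we have $g(E)\geq g_*\equiv g(E_*)$. Inserting this in Eq.~\eqref{eq:flux} and changing variable to $E'=(1+z)E$ gives
\begin{equation}
\int_0^{E_*}E\,\Phi(E)\,dE\leq\frac{Q}{H_0}\,J_n(g_*)\,.
\label{eq:bolo}
\end{equation}
The spectrum is arbitrary here and may vary with $z$. If instead the power per logarithmic energy interval is bounded, $E'^2q\leq Q'F(z)$, then Eq.~\eqref{eq:flux} gives, for any $n$,
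\begin{equation}
E^2\Phi(E)\leq\frac{Q'}{H_0}\,J_n\big(g(E)\big)\,.
\label{eq:diff}
\end{equation}

For strong loss $J_n\simeq1/g$, since only sources within one mean free path contribute~\cite{EGGZ}. We need this behavior in the form of an inequality. As in Ref.~\cite{EGGZ} we use the star formation history of Ref.~\cite{Yuksel},
\begin{equation}
F=\left(p_1^{-10}+p_2^{-10}+p_3^{-10}\right)^{-1/10}\leq\min_i p_i\,,
\end{equation}
where $p_1=(1+z)^{3.4}$, $p_2\propto(1+z)^{-0.3}$ and $p_3\propto(1+z)^{-3.5}$ are matched at $z=1$ and $z=4$. Taking $u=u_n(z)$ as the integration variable,
\begin{equation}
J_n(g)\leq\int G_n\,e^{-gu}\,du\,,\qquad
G_n=\frac{\min_i p_i}{(1+z)^{1+n}}\,.
\label{eq:G}
\end{equation}
For $z\leq1$, $G_n=(1+z)^{2.4-n}$. Its maximum $G_n^{\max}$ lies at $z=1$ for $-1\leq n\leq2$ and at $z=4$ for $n=-2$.

For $n\leq0$, set $y=\ln(1+z)$. The derivative $du_n/dy=e^{ny}/h$ decreases, so $y/u_n$ increases. On $z\leq1$ the ratio $\ln G_n/u_n$ is therefore largest at $z=1$. On $z\geq1$ it is at most $\ln G_n^{\max}/u_n(1)$. Hence $G_n\leq e^{a_nu}$ at all redshifts whenever $a_n\geq\ln G_n^{\max}/u_n(1)$. Extending the integral in Eq.~\eqref{eq:G} to $u=\infty$, we find
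\begin{equation}
J_n(g)\leq\frac1{g-a_n}\qquad(n\leq0,\ g>a_n)\,.
\label{eq:Jneg}
\end{equation}
For $n=(0,-1,-2)$ one has $G_n^{\max}=(5.28,\,10.56,\,40.1)$ and $u_n(1)=(0.548,\,0.408,\,0.315)$, so we may take $a_n=(3.1,\,5.8,\,11.8)$.

For $n=1,2$ we use a linear bound, $G_n\leq1+b_nu$. It suffices to check it on $z\leq1$, because $G_n$ decreases afterwards. For $n=1$, $G_1$ is convex and $u_1$ is concave in $z$, so $(G_1-1)/u_1$ is at most its value at $z=1$, which is $1.64/0.764<2.2$. For $n=2$, $h\leq1+z$ on this interval, so $u_2\geq z$ and $G_2\leq1+0.4z\leq1+0.4u_2$. Thus, for all $g>0$,
\begin{equation}
J_n(g)\leq\frac1g+\frac{b_n}{g^2}\,,\qquad b_1=2.2\,,\quad b_2=0.4\,.
\label{eq:Jpos}
\end{equation}

\section{Data analysis}
\label{sec:data}

We use the DSNB for $n\leq0$ and the UHE event for $n>0$. In each case a value of $\gamma_0$ is excluded at 95\% confidence level (CL) if, for every emission allowed by the energy budget, a signal at least as large as the observed one has probability below 5\%.\\

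{\em DSNB analysis --} SK fitted 5003 days of data between 13.3 and 81.3~MeV with the spectral template of Ref.~\cite{HBD}. The fitted $\bar\nu_e$ flux above 13.3~MeV is~\cite{SK}
\begin{equation}
\hat S=3.6^{+1.6}_{-1.5}~\mathrm{cm^{-2}s^{-1}}\,,
\end{equation}
and zero flux is disfavored at $2.6\sigma$. Two other templates give $2.7\sigma$ and $2.6\sigma$. We treat $\hat S$ as Gaussian with width $1.5~\mathrm{cm^{-2}s^{-1}}$. This is conservative at low flux, since it places zero at only $2.4\sigma$. As $3.6-1.645\times1.5=1.13$, the expected value $S$ of the fitted flux must obey
\begin{equation}
S\geq S_{\min}=1.1~\mathrm{cm^{-2}s^{-1}}\,.
\label{eq:Smin}
\end{equation}

An attenuated spectrum need not resemble the template, so $S$ cannot simply be identified with the true flux. To linear order in the signal,
\begin{equation}
S=\int w(E)\Phi(E)\,dE\,,\quad\int w(E)f(E)\,dE=1\,,
\label{eq:w}
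\end{equation}
where $w$ is the response of the fit and $f$ is the template, normalized to unit flux above 13.3~MeV.

To estimate $w$ we note that the fitted flux falls to $1.8~\mathrm{cm^{-2}s^{-1}}$ above 17.3~MeV~\cite{SK}. We therefore write $f=T^{-1}e^{-(E-13.3\,\mathrm{MeV})/T}$ with $T=5.8$~MeV. Between 13.3 and 31.3~MeV the inverse beta decay cross section~\cite{SV} is $\sigma\simeq7.1\times10^{-44}(E/\mathrm{MeV})^2$~cm$^2$ to within a few percent. For the $1.5\times10^{33}$ free protons of SK, these expressions convert the best-fit flux into 4.8 events per year, which is the rate quoted in Ref.~\cite{SK}.

The signal window of SK's counting analysis ends at $E_*=31.3$~MeV and contains 95\% of the flux of $f$. Events above it mainly fix the atmospheric background. Inside it, a pure flux measurement has constant $w$, and an event count has $w\propto\sigma$. A likelihood fit with efficiency $\epsilon$ and background spectrum $B$ weights each event by $\epsilon\sigma f/B$, so that $w\propto(\epsilon^2/B)\sigma^2f$. Table~\ref{tab:w} lists these cases, normalized with Eq.~\eqref{eq:w}, for constant $\epsilon^2/B$. Its last row discards all information below 17.3~MeV, where the spallation background is largest.

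\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
estimator & $w\propto$ & range & $\max\,w/E$\\ \hline
flux & $1$ & 13.3--31.3 & 0.079\\
event count & $E^2$ & 13.3--31.3 & 0.093\\
likelihood & $E^4f$ & 13.3--31.3 & 0.063\\
likelihood & $E^4f$ & 17.3--31.3 & 0.115\\ \hline
\end{tabular}
\caption{Models of the SK response. Ranges are in MeV and $w/E$ is in MeV$^{-1}$. The maximum lies at 13.3~MeV in the first row, at 31.3~MeV in the second and at $3T$ in the last two.}
\label{tab:w}
\end{table}

Our assumption about the SK fit is an envelope of all four cases,
\begin{equation}
w(E)\leq A\,E\,\theta(E_*-E)\,,\quad A=0.12~\mathrm{MeV^{-1}} .
\label{eq:env}
\end{equation}
Applied to the template itself, this envelope overestimates the response by a factor of 2.1. We examine responses extending above $E_*$ in Sec.~\ref{sec:results}.

The energy budget is $Q=R_0\mathcal E$. Here $R_0$ is the local core-collapse rate, and $\mathcal E$ is the mean energy per collapse carried by $\bar\nu_e$ after standard flavor conversion. With the larger of its two corrections for obscured supernovae, Ref.~\cite{Mattila} obtains $(1.35\pm0.29)\times10^{-4}$~Mpc$^{-3}$yr$^{-1}$ from the Lick survey. Ref.~\cite{Neustadt} estimates the fraction of collapses without an explosion as $0.16^{+0.23}_{-0.12}$ at 90\% CL. Taking the upper ends of both 90\% intervals, $1.83/(1-0.39)=3.0$, we allow
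\begin{equation}
R_0\leq3\times10^{-4}~\mathrm{Mpc^{-3}yr^{-1}} .
\end{equation}
We also allow $\mathcal E\leq10^{53}$~erg, twice the canonical value~\cite{HBD}. Shared equally among six species, this would correspond to $6\times10^{53}$~erg per collapse. At these maximal values,
\begin{equation}
Q/H_0=277~\mathrm{MeV\,cm^{-2}s^{-1}} .
\end{equation}

Equations~\eqref{eq:bolo}, \eqref{eq:Jneg} and \eqref{eq:env} give $S\leq AQ/[H_0(g_*-a_n)]$ whenever $g_*>a_n$. The requirement~\eqref{eq:Smin} then becomes
\begin{equation}
\gamma_0\leq H_0\left(\frac{E_0}{E_*}\right)^{n}\left[\frac{AQ}{H_0S_{\min}}+a_n\right] ,
\label{eq:DSNB}
\end{equation}
where the first term in brackets equals $30.2\,(\mathcal E/10^{53}\,\mathrm{erg})$.\\

{\em UHE analysis --} The muon of KM3-230213A has a reconstructed energy $\hat E=120^{+110}_{-60}$~PeV, with a 90\% interval of 35--380~PeV~\cite{KM3}. The atmospheric background is negligible~\cite{KM3joint} and a Galactic origin is disfavored~\cite{KM3gal}. We assume that the event belongs to an extragalactic diffuse flux with equal flavor fractions.

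We fix $Q'$ so that, without loss, saturating the budget gives the WB flux adopted in Ref.~\cite{EGGZ}. Per flavor this is $\phi_{\rm WB}=2\times10^{-8}$~GeV\,cm$^{-2}$s$^{-1}$sr$^{-1}$. We apply it at higher energies than Ref.~\cite{EGGZ}, closer to those of the cosmic rays from which it was derived. By Eq.~\eqref{eq:diff}, the flux $\phi$ per flavor and solid angle obeys
\begin{equation}
E^2\phi(E)\leq\phi_{\rm WB}\,\frac{J_n(g(E))}{J(0)}\,.
\label{eq:WB}
\end{equation}
The loss-free integral $J(0)\simeq2.36$ does not depend on $n$, and we round it down to 2.3.

Our test statistic is the largest reconstructed muon energy. It reaches $\hat E$ with probability $1-e^{-\mu}$, where
\begin{equation}
\mu=\int X(E)\,\phi(E)\,P(E)\,dE\,.
\label{eq:mu}
\end{equation}
Here $X$ is the exposure, and $P$ is the probability that a detected neutrino of energy $E$ gives a muon reconstructed above $\hat E$. We thus require $\mu\geq\mu_{\min}=-\ln0.95=0.0513$.

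Loss with $n>0$ steepens the spectrum, so upward fluctuations of the reconstructed energy must be included. We model the resolution as log-normal with width $\kappa=\ln(120/35)/1.645=0.75$, the largest value implied by the four interval endpoints quoted above. The muon cannot carry more energy than the neutrino, and so
\begin{equation}
P(E)\leq\mathcal N(\ln x/\kappa)\,,\qquad x=E/\hat E\,,
\end{equation}
where $\mathcal N$ is the standard normal distribution function.

We take $X\propto E^\beta$ with any $0\leq\beta\leq1$. Its normalization follows from the flux $E^2\phi=\phi_1$ that yields one event between 72~PeV and 2.6~EeV. In the units of $\phi_{\rm WB}$, this is $5.8\times10^{-8}$ for KM3NeT alone and $7.5\times10^{-10}$ when the null searches of IceCube and Auger are included~\cite{KM3joint}. We use the second value. This credits KM3NeT with 77 times its exposure and weakens our bound accordingly, so that we do not profit from the tension among the experiments.

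An integration by parts gives, for $m>0$,
\begin{equation}
M(m)\equiv\int_0^\infty\frac{dx}{x^{m+1}}\,\mathcal N\!\left(\frac{\ln x}{\kappa}\right)=\frac{e^{m^2\kappa^2/2}}{m}\,.
\end{equation}
Inserting Eqs.~\eqref{eq:Jpos} and \eqref{eq:WB} in Eq.~\eqref{eq:mu}, with $\hat g=g(\hat E)$, we obtain
\begin{align}
\mu\leq\frac{\phi_{\rm WB}}{\phi_1J(0)D(\beta)}\bigg[&\frac{M(n+1-\beta)}{\hat g}\nonumber\\
&+\frac{b_nM(2n+1-\beta)}{\hat g^2}\bigg] ,
\label{eq:mubound}
\end{align}
where $D(\beta)=\int_{0.6}^{21.7}x^{\beta-2}dx$.

The right-hand side is largest at $\beta=0$. Indeed, $D$ is convex with $D(0)=1.62$ and $D'(0)=0.63>0$, so it increases with $\beta$. The function $M$ is convex with $M(1),\dots,M(5)=1.32$, $1.54$, $4.19$, $22.5$, $226$, so between consecutive integers it is largest at the upper end. Finally, for positive $c_1,c_2$, the inequality $1\leq c_1/\hat g+c_1c_2/\hat g^2$ implies $\hat g\leq c_1+c_2$. The condition $\mu\geq\mu_{\min}$ therefore gives
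\begin{equation}
\gamma_0\leq H_0\left(\frac{E_0}{\hat E}\right)^{n}\left[KM(n+1)+b_n\frac{M(2n+1)}{M(n+1)}\right] ,
\label{eq:UHE}
\end{equation}
with $K=\phi_{\rm WB}/[\phi_1J(0)D(0)\mu_{\min}]\leq140$.

\section{Results and discussion}
\label{sec:results}

The bracket in Eq.~\eqref{eq:DSNB} equals 42.0, 36.0 and 33.3 for $n=-2,-1,0$. The bracket in Eq.~\eqref{eq:UHE} is below 222 and 609 for $n=1,2$. The resulting limits, rounded upwards, are compared with earlier ones in Tab.~\ref{tab:bounds}.

\begin{table*}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & SN1987A~\cite{TPV} & IceCube diffuse~\cite{EGGZ} & this work & data used & gain over best previous\\ \hline
$-2$ & $3.1\times10^{-41}$ & $2.6\times10^{-32}$ & $6.0\times10^{-44}$ & DSNB & 500\\
$-1$ & $3.2\times10^{-39}$ & $2.0\times10^{-37}$ & $1.7\times10^{-42}$ & DSNB & 1900\\
$0$ & $3.1\times10^{-37}$ & $1.6\times10^{-42}$ & $4.8\times10^{-41}$ & DSNB & none\\
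$1$ & $1.5\times10^{-35}$ & $1.1\times10^{-47}$ & $2.7\times10^{-48}$ & UHE & 4\\
$2$ & $2.3\times10^{-34}$ & $1.4\times10^{-53}$ & $6.1\times10^{-56}$ & UHE & 230\\ \hline
\end{tabular}
\caption{Upper limits on $\gamma_0$ in GeV. The SN1987A limits are at 90\% CL and the others at 95\% CL. For each earlier work we show its strongest result. For Ref.~\cite{EGGZ} this is the one with the WB budget and star formation evolution, as in our UHE analysis.}
\label{tab:bounds}
\end{table*}

For $n<0$ the gain comes from the baseline. The DSNB requires a mean free path above 100~Mpc at 31~MeV, and supernovae within a smaller distance do not emit enough energy to produce the SK excess. The gain survives the extreme allowance of Ref.~\cite{TPV}, in which $\mathcal E=5\times10^{53}$~erg is radiated in $\bar\nu_e$ alone. Granting this to every collapse, Eq.~\eqref{eq:DSNB} gives $2.3\times10^{-43}$, $7.1\times10^{-42}$ and $2.3\times10^{-40}$~GeV for $n=-2,-1,0$. These values are still about 130, 450 and 1300 times below the SN1987A limits.

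The cut at $E_*$ in Eq.~\eqref{eq:env} does not drive the result. For strong loss and a non-evolving spectrum, $\Phi\simeq q/\Gamma$, and the response enters the limit only through $\max_E\,wE^{-1-n}$. With energies in MeV and $n=(0,-1,-2)$, our envelope gives $(0.12,\,3.8,\,118)$. The likelihood response extended to 81.3~MeV gives $(0.06,\,1.2,\,32)$, and $w=1$ over the whole fit range gives $(0.075,\,1,\,81)$. At this order both would strengthen the limits. More generally, $AQ/S_{\min}$ would have to be underestimated by a factor above 700 for either $n<0$ limit to fall back to that of SN1987A.

The main limitation is statistical. The SK result is an indication, and no value of $\gamma_0$ can be excluded with it at more than about $2.6\sigma$. The limit would lapse if the excess proved to be an unmodeled background or to have another source, such as dark matter~\cite{GPR}. At higher confidence levels SN1987A therefore remains the reference for $n<0$.

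For $n=0$ we do not improve on Ref.~\cite{EGGZ}. Its limit relies on the WB bound, however, which sources opaque to cosmic rays can evade. With the rest mass of galaxies as the budget it relaxes to $6.6\times10^{-38}$~GeV. Our limit is three orders of magnitude below that value and uses no cosmic-ray input. Like the SN1987A limit, it assumes that the light of supernovae is not lost as well.

The UHE limits rest on one event. They scale almost linearly with the energy budget, the exposure and the local source density. The leading term of Eq.~\eqref{eq:mubound} is centered on $\ln x=1/m-m\kappa^2$ with $m=n+1$, that is, on 64~PeV for $n=1$ and 31~PeV for $n=2$. At our limits the corresponding mean free paths are about 40 and 110~Mpc. A source overdensity of a few on these scales would remove the gain for $n=1$, but not for $n=2$. Widening the resolution to $\kappa=1$ gives $6.5\times10^{-48}$ and $5.0\times10^{-55}$~GeV, both still below the previous limits.

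Ref.~\cite{EGGZ} also considers the BL Lac evolution $F=(1+0.7z^3+0.1z^5)^2e^{-z/0.19}$. Since $F\leq1$, Eq.~\eqref{eq:UHE} holds with $b_n=0$ and $J(0)\geq0.13$. It gives $4.6\times10^{-47}$ and $1.1\times10^{-54}$~GeV for $n=1,2$, against $9.9\times10^{-47}$ and $1.7\times10^{-52}$~GeV in that work. The mean free paths are then only a few Mpc, so a uniform source density is a cruder approximation.

Two values of $n$ have a direct interpretation. For $n=-1$ the model describes invisible decay with a ratio of lifetime to mass common to all eigenstates, and we find $\tau_\nu/m_\nu=1/(\gamma_0E_0)>3.8\times10^{8}$~s/eV. For $n=2$ one may write $\Gamma=\xi_{\rm Planck}E^2/M_{\rm Planck}$~\cite{Stuttard}, with $M_{\rm Planck}=1.2\times10^{19}$~GeV. Our limit is then $\xi_{\rm Planck}<7.4\times10^{-37}$, compared with $2.8\times10^{-15}$ from SN1987A~\cite{TPV} and $1.7\times10^{-34}$ implied by Ref.~\cite{EGGZ}.

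\end{document}
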